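\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\pr}{\operatorname{pr}}
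\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title{Tropicalization of Configurations of Partial Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser and Le showed that, after a move in its lineality space, each positive tropical point of the Grassmannian is represented by a unique higher lamination whose sides are multiples of $\omega_1$. We determine how far this extends. Let $G$ be any simply connected semisimple group, and consider configurations of principal partial flags of arbitrary types with finite generic stabilizer. We prove that distinguished representatives are unique if and only if they exist in every lineality space, and that this happens exactly when an explicit partial permutation of Dynkin nodes has no cycle. For $m$-planes in $\C^k$ the condition is $\gcd(m,k)=1$. When it holds, we give a formula for the representative and inequalities for the cone of points that have one. For the Grassmannian, this corrects the inequalities in the preprint of Fraser and Le.
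\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A variety with a positive structure has a set of positive tropical points, and one would like to know which geometric objects these points parameterize. For $\Gr(2,n)$ they are planar metric trees \cite{SS}, \cite{SW}. For the space $\Conf_n\A$ of configurations of $n$ principal flags they are \emph{higher laminations}, which are certain (possibly virtual) $n$-gons in the affine building \cite{GS}, \cite{Le}.

Fraser and Le \cite{FL} used laminations to treat $\Gr(k,n)$. Remembering only the first vector of each flag maps $\Conf_n\A$ to the cone over the Grassmannian, so each tropical point of the latter is represented by many laminations. Call a lamination \emph{distinguished} if it is non-virtual and its sides are multiples of $\omega_1$. Their main theorem \cite[Theorem 6.3]{FL} says that a tropical point has at most one distinguished representative, that the points having one meet every lineality space, and that these points form a cone given by explicit inequalities.

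Cluster duality for the Grassmannian is now known in several forms \cite{RW}, \cite{ShW}. Early and Lam have indexed its integer positive tropical points, modulo lineality, by noncrossing tableaux, and for $k=3$ have found unique representatives among CAT(0) planar graphs \cite{EL1}, \cite{EL2}. These results all concern configurations of vectors. At the end of \cite[Section 3]{FL} it is suggested that the vectors could be replaced by principal partial flags for arbitrary parabolic subgroups $P_1,\dots,P_n$. This is the problem that we take up.

Let $G$ be any simply connected semisimple group. A non-virtual lamination will be called distinguished if its $i$th side is orthogonal to the roots of the Levi subgroup of $P_i$. We assume that a generic configuration has finite stabilizer. For vectors this says that $n\ge k$, and for a fixed simple group it excludes only finitely many tuples of proper parabolics. To $P_1,\dots,P_n$ we attach a partial permutation $\sigma$ of the nodes of $n$ copies of the Dynkin diagram. Our main result, Theorem~\ref{main}, is that the following three conditions are equivalent: distinguished representatives are unique; they exist in every lineality space; $\sigma$ has no cycle. When they hold, we write down the representative and the cone. When they fail, we identify the lineality spaces in which representatives exist.

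Thus the theorem of Fraser and Le holds for $m$-planes in $\C^k$ precisely when $m$ and $k$ are coprime. We also learn something about the Grassmannian itself. The inequalities in the arXiv version of \cite{FL} are necessary but in general not sufficient, and Corollary~\ref{grass} gives $n$ inequalities that are both.

The proof in \cite{FL} works with hives for $\SL_k$. We use two other tools. The first is the repeated projection of a flag from one parabolic to the next. This goes back to B\'edard and Lusztig \cite{Lu2}, and our condition on $\sigma$ has the form of the nilpotency condition of \cite{BD}. For vectors and covectors, flags of this kind occur in \cite{STWZ} and \cite{Fu}. The second is the principle that tropical points can be recognized from a volume form (see \cite{GHK} and \cite[Section 1.2]{GS}). Because of it, we do not need a positive atlas on the space of partial flag configurations, and we do not construct one. We also leave open the case of infinite generic stabilizer.

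Section 2 contains background. Section 3 constructs coordinates on the fibers of the forgetful map, and Section 4 tropicalizes them. Section 5 states the main theorem and proves all of it except one implication, which is deduced in Section 6 from the duality theorem of \cite{GS}. Section 7 treats the Grassmannian. Some lemmas on volume forms are proved in the appendix.

\section{Background}

\subsection{Groups and Lusztig coordinates}

Let $G$ be a simply connected semisimple complex group, with opposite Borel subgroups $B=HU$ and $B^-=HU^-$, simple roots $\alpha_j$ for $j\in I$, and root subgroups $\sx_j,\sy_j$. The elements $\bar s_j=\sx_j(-1)\sy_j(1)\sx_j(-1)$ determine a lift $\bar w$ of each $w\in W$. Let $\fh$ be the real span of the coweights, with a rational $W$-invariant inner product. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots.

For $J\subset I$, let $P_J=L_JN_J$ be the standard parabolic, with Levi subgroup $L_J$ and longest Weyl element $w_J$. Put $M_J=[L_J,L_J]$, and let $U_J$, $U_J^-$, $H_J$ be its intersections with $U$, $U^-$, $H$. Let $\fh_J$ be the span of the $\alpha_j^\vee$ with $j\in J$. We write $\lambda\perp J$ if $\lambda\in\fh$ is orthogonal to $\fh_J$.

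For a tuple of functions $f$, we write $\dlog f=\bigwedge_r df_r/f_r$. Invariant volume forms on homogeneous spaces are denoted by $\vol$. Identities between volume forms are meant up to a nonzero constant.

A reduced word $j_1,\dots,j_l$ for $w_0$ gives birational \emph{Lusztig coordinates} $\tau$ on $U^-$, by $e=\sy_{j_1}(\tau_1)\cdots\sy_{j_l}(\tau_l)$, and similarly on $U$ \cite{Lu1}. The next lemma is well known, and we include a proof in the appendix. We will apply it to the groups $M_J$ as well as to $G$.

\begin{lemma}\label{lusztig}
If all $\tau_r$ are nonzero, then $e=e'\,\bar w_0\,k(e)\,e''$ with $e',e''\in U$ and $k(e)=\prod_r\alpha^\vee_{(r)}(\tau_r)$, where the $\alpha_{(r)}^\vee$ are positive coroots. Moreover, $\vol_{U^-}/k(e)^\rho=\dlog\tau$.
\end{lemma}

\subsection{Configuration spaces of flags and their volume form}

Let $\A=G/U$ and $n\geq3$, and let $F$ be the function field of $\Conf_n\A=G\backslash\A^n$. Indices $i$ are read modulo $n$. A generic point $(A_i)\in\A^n$ has unique representatives $a_i\in G$ such that
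\begin{equation}\label{angles}
a_{i-1}^{-1}a_i=\bar w_0\,\eta_i\,\varphi_i,\qquad \eta_i\in H,\quad\varphi_i\in U.
\end{equation}
We regard $\eta_i$ and $\varphi_i$ as $F$-points of $H$ and $U$.

Up to signs, one chart of the positive structure of \cite{FG} is given by
$$A_1=U,\qquad A_m=z_3\cdots z_m\,\bar w_0\,t_mU\quad(2\le m\le n),$$
with $t_m\in H$ and with $z_m\in U$ written in Lusztig coordinates. Let $\Omega$ be $\dlog$ of these coordinates. The invariant form on $\A$ is $t^{2\rho}\vol_U\wedge\dlog t$ at the point $z\bar w_0tU$. In our chart we have $\prod_i\eta_i^\rho=\pm\prod_m t_m^{2\rho}\prod_m k(\bar w_0^{-1}z_m\bar w_0)^\rho$. So Lemma~\ref{lusztig} gives
\begin{equation}\label{omega}
\vol_G\wedge\,\Omega=\vol_{\A^n}\big/\textstyle\prod_i\eta_i^\rho .
\end{equation}

\subsection{Tropical points and higher laminations}

Our valuations are real-valued and trivial on $\C$. We use the max convention, so that $\nu(f+g)\le\max(\nu(f),\nu(g))$. A transcendence basis $z$ is \emph{monomial} for $\nu$ if $\nu(\sum c_az^a)=\max_{c_a\neq0}\nu(z^a)$ whenever $c_a\in\C$.

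We identify $\cL=\Conf_n\A(\R^t)$ with the set of valuations $x$ on $F$ for which the chart above is monomial. If $f$ is a positive function, then $x(f)$ is the value of its tropicalization. Rational and integer points are those with rational and integer coordinates.

Over a valued field, a point $h$ of $H$ has a valuation $\nu(h)\in\fh$. A point of $G$ is \emph{integral} if it is defined over the ring $\{\nu\le0\}$. The \emph{sides} of $x\in\cL$ are the coweights $\lambda_i(x)=x(\eta_i)$. Let $\cL^+\subset\cL$ be the cone defined by the hive inequalities, that is, by the tropicalized potential of Goncharov and Shen.

\begin{theorem}[{\cite[Sections 1.1.2 and 1.2]{GS}}]\label{GS}\
\begin{enumerate}
\item A point $x$ lies in $\cL^+$ if and only if every $\varphi_i$ is integral for $x$. In this case its sides are dominant.
\item For dominant coweights $\lambda_i$ of $G$, the number of integer points of $\cL^+$ with sides $\lambda_1,\dots,\lambda_n$ is $\dim(V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n})^{G^\vee}$.
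\end{enumerate}
\end{theorem}

Part (1) is stated there for integer points. It extends to real points because each of its conditions defines a finite union of rational polyhedral cones.

For $x\in\cL^+$, let $o$ be the base point of the affine building of $G$ over $(F,x)$. The higher lamination of $x$ is the configuration of points $p_i=a_io$. By \eqref{angles}, it satisfies $d(p_{i-1},p_i)=\lambda_i(x)$.

\subsection{Configuration spaces of partial flags}

Fix $\bJ=(J_1,\dots,J_n)$ with $J_i\subset I$, and put
$$\A_J=G/M_JN_J,\qquad\A_\bJ=\textstyle\prod_i\A_{J_i},\qquad Y=G\backslash\A_\bJ .$$
The forgetful map $\pi:\Conf_n\A\to Y$ makes $E=\C(\A_\bJ)^G$ a subfield of $F$.

\begin{definition}
For $x\in\cL$, let $\pi^t(x)$ be the restriction of $x$ to $E$. We say that $x$ \emph{represents} $\pi^t(x)$. The images of $\cL$ and of its rational points are denoted by $Y(\R^t)$ and $Y(\Q^t)$. The point $x$ is \emph{distinguished} if $x\in\cL^+$ and $\lambda_i(x)\perp J_i$ for all $i$.
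\end{definition}

Suppose that $Y$ has a positive chart that extends to a positive chart of $\Conf_n\A$. Then $Y(\Q^t)$ is the usual set of positive tropical points. By \cite[Proposition 3.4]{FL} this applies to the Grassmannian, so our definitions extend those of \cite{FL}.

The torus $H^n$ acts on $F$ and $E$, and both fields are generated by weight vectors. For an $H^n$-invariant valuation $\nu$ on such a field and $\mu\in\fh^n$, define $\nu+\mu$ by
$$(\nu+\mu)\big(\textstyle\sum_\chi f_\chi\big)=\max_\chi\big(\nu(f_\chi)+\langle\chi,\mu\rangle\big),$$
where $f_\chi$ has weight $\chi$. This action commutes with restriction. It preserves $\cL$, because the coordinates of our chart are weight vectors. Its orbits are the \emph{lineality spaces}. For rational points we use rational $\mu$.

We call $\bJ$ \emph{free} if a generic point of $\A_\bJ$ has finite stabilizer in $G$. \emph{From now on we assume that $\bJ$ is free.} If $G$ is simple and all $J_i\ne I$, this is automatic for $n\ge\dim G$, since each further generic partial flag lowers the dimension of an infinite stabilizer.

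\section{Natural maps between flag and gallery configuration spaces}

In this section we complete a generic configuration of partial flags to a special configuration of full flags. We then use it as an origin for coordinates on the fiber of $\pi$.

\subsection{Closed galleries}

A pair of flags $(gB,g'B)$ is in \emph{position} $v\in W$ if $g^{-1}g'\in BvB$. Put
$$w_i=w_0w_{J_i}.$$
This is the unique longest minimal coset representative for $W/W_{J_i}$, and its length is $\dim G/P_{J_i}$. (The symbol $w_0$ always means the longest element of $W$.) A \emph{closed gallery} is a point $(C_i)\in(G/B)^n$ with each $(C_{i-1},C_i)$ in position $w_i$.

Let $V\subset\prod_iG/P_{J_i}$ be the set of tuples of parabolics $(P_i)$ for which $\bigcap_i[P_i,P_i]$ is finite. It is open, and it is dense because $\bJ$ is free.

\begin{prop}\label{gallery}
There is an irreducible $G$-stable variety $Z$ of closed galleries which is \'etale over $V$, and which is open in the transverse intersection of the $n$ position conditions.
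\end{prop}

\begin{proof}
For parabolics $P,Q$, let $\pr_P(Q)=(Q\cap P)R_u(P)$ be the projection of $Q$ to $P$. It is monotone in $Q$. If $C$ is a Borel subgroup, then so is $\pr_P(C)$, and the position of $(C,\pr_P(C))$ is a minimal coset representative.

Given $(P_i)$, put $Q_0=P_n$ and $Q_m=\pr_{P_m}(Q_{m-1})$. Then $Q_{m+n}\subset Q_m$, so the sequence is eventually $n$-periodic. With respect to a common maximal torus, the Levi subgroup of $Q_m$ is the intersection of those of $Q_{m-1}$ and $P_m$. Hence for large $m$ the groups $Q_{m-1}$ and $Q_m$ share a Levi subgroup, and $\pr_{P_m}$ is an isomorphism between their varieties of Borel subgroups. Going once around gives an automorphism of a flag variety, which has a fixed point by the holomorphic Lefschetz formula. So there are flags $C_i\subset P_i$ whose consecutive positions $v_i$ are minimal coset representatives.

For such a tuple $v$, let $Z_v$ be the variety of all $(C_i)$ over $V$ with positions $v_i$. The conormal space to the $i$th position condition consists of the pairs $(\xi,-\xi)$ with $\xi$ in the nilradicals of both $C_{i-1}$ and $C_i$. A linear relation among these $n$ spaces therefore gives a single $\xi$ lying in every nilradical. It belongs to the Lie algebra of $\bigcap_i[P_i,P_i]$, so it is zero. Thus the intersection is transverse, and $Z_v$ is smooth of dimension $\sum_i\ell(v_i)$.

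The images of the $Z_v$ cover $V$, so some component of some $Z_v$ dominates $V$. Comparing dimensions gives $v_i=w_i$ for all $i$. Let $Z$ be the \'etale locus of this component.
\end{proof}

\subsection{Frames}

Let $\widehat Z\subset\A^n$ be the preimage of $Z$. If $(g_iU)\in\widehat Z$, we can write uniquely
\begin{equation}\label{rawframe}
g_{i-1}^{-1}g_i=u'_{i-1}\,\gamma_i\,u_i,\qquad\gamma_i=\bar w_ih_i,
\end{equation}
with $u'_{i-1}\in U$, $h_i\in H$ and $u_i\in N_{J_i}$. The $h_i$ do not depend on the representatives $g_i$.

Write $[\,\cdot\,]$ for the projection $P_{J_i}\to L_{J_i}$. We have $\gamma_i^{-1}U^-\gamma_i=U^-_{J_i}N_{J_i}$, and $w_i$ takes the simple roots of $J_i$ to simple roots. So there are homomorphisms
$$\theta_i:U^-\to U_{J_i}^-,\quad b\mapsto[\gamma_i^{-1}b\gamma_i],\qquad\qquad
\psi_i:U\to U,\quad \beta\mapsto\gamma_i[\beta]\gamma_i^{-1}.$$
They combine into endomorphisms of $(U^-)^n$ and $U^n$, by $\theta(b)_i=\theta_i(b_{i-1})$ and $\psi(\beta)_{i-1}=\psi_i(\beta_i)$. For $b\in U^-$ we have $b^{-1}\gamma_iu_i\theta_i(b)\in\gamma_iN_{J_i}$, and therefore
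\begin{equation}\label{projection}
\pr_{P_i}(g_{i-1}u'_{i-1}bB)=g_i\theta_i(b)B,
\end{equation}
with the two flags in position $w_i$.

\begin{lemma}\label{lang}
The maps $b\mapsto\theta(b)^{-1}b$ on $\prod_iU^-_{J_i}$ and $\beta\mapsto \beta\,\psi(\beta)^{-1}$ on $U^n$ are isomorphisms of varieties. The first has Jacobian $\det(1-d\theta)$.
\end{lemma}

\begin{proof}
The differentials $d\theta$ and $d\psi$ preserve the height of roots, and they are transposes under the Killing form. In exponential coordinates ordered by height, the two maps are therefore triangular, with diagonal parts $1-d\theta$ and $1-d\psi$. It suffices to show that $\det(1-d\theta)\ne0$.

By \eqref{projection}, the differential of $\pr_{P_i}$ at $C_{i-1}$ is $d\theta_i\circ\mathrm{Ad}(u'_{i-1})^{-1}$, acting on $\mathfrak g/\mathfrak b$. The second factor is unitriangular with respect to height, so $\det(1-d\pr)=\det(1-d\theta)$. A vector fixed by $d\pr$ is tangent to each position condition, hence to $Z$. It is also tangent to the fiber over $(P_i)$. Since $Z\to V$ is \'etale, it is zero.
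\end{proof}

Replacing $g_i$ by $g_i\beta_i$, with $\beta_i\in U$, replaces $u'$ by $\beta^{-1}u'\psi(\beta)$. By Lemma~\ref{lang}, there is thus a unique choice of representatives with
\begin{equation}\label{frame}
g_{i-1}^{-1}g_i=\bar w_i\,h_i\,u_i,\qquad h_i\in H,\quad u_i\in N_{J_i}.
\end{equation}
From now on $g_i$ and $u_i$ refer to this choice. An element $t\in H^n$ acts by
\begin{equation}\label{action}
g_i\mapsto g_it_i,\qquad h_i\mapsto w_i^{-1}(t_{i-1})^{-1}\,h_i\,t_i,\qquad u_i\mapsto t_i^{-1}u_it_i .
\end{equation}

\subsection{Coordinates on the fibers}

Let $\widetilde E$, $\widehat E$ and $\widetilde F$ be the fields of $G$-invariant functions on $Z\times_V\A_\bJ$, $\widehat Z$ and $Z\times_V\A^n$. The extensions $\widetilde E/E$ and $\widetilde F/F$ are finite.

The map $\widehat Z\to Z\times_V\A_\bJ$ is a torsor under $H_\bJ=\prod_iH_{J_i}$, and $G$ has finite stabilizers on both spaces. Hence $\widehat E=\widetilde E(\zeta)$, where $\zeta$ is a tuple of $H^n$-weight vectors whose weights restrict to a basis of the dual of $\fh_\bJ=\bigoplus_i\fh_{J_i}$.

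Next, the formula
$$A_i=g_ib_iU,\qquad b_i\in U^-_{J_i},$$
is an open embedding of $\widehat Z\times\prod_iU^-_{J_i}$ in $Z\times_V\A^n$, compatible with the maps to $\A_\bJ$. Put
$$e_i=\theta_i(b_{i-1})^{-1}b_i\in U^-_{J_i}.$$
Let $\tau_i=(\tau_{i,r})_r$ be Lusztig coordinates of $e_i$. By Lemma~\ref{lang}, the $b_i$ are polynomial in $\tau$ with coefficients in $\widehat E$, and
$$E\subset\widetilde E\subset\widehat E=\widetilde E(\zeta)\subset\widetilde F=\widetilde E(\zeta,\tau).$$

Write $e_i=e_i'\,\bar w_{J_i}\,k(e_i)\,e_i''$ as in Lemma~\ref{lusztig}, and define elements of $N_{J_i}$ by
$$q_i=\theta_i(b_{i-1})\,\gamma_i^{-1}b_{i-1}^{-1}\gamma_i,\qquad r_i=b_i^{-1}q_iu_ib_i .$$
Note that $h_iq_ih_i^{-1}$ is polynomial in $b_{i-1}$ with complex coefficients.

\begin{prop}\label{coordinates}
We have $a_i=g_ib_i\,\psi_{i+1}(e'_{i+1})$ and
\begin{equation}\label{factor}
\eta_i=w_{J_i}(h_i)\,k(e_i),\qquad\varphi_i=e_i''\;r_i\;\psi_{i+1}(e'_{i+1}).
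\end{equation}
Moreover, $\Omega=\omega\wedge\dlog\zeta\wedge\dlog\tau$ for some top form $\omega$ on $\widetilde E$.
\end{prop}

\begin{proof}
Since $\bar w_i\bar w_{J_i}=\bar w_0$, we have
$$(g_{i-1}b_{i-1})^{-1}g_ib_i=\gamma_i\,e_i\,r_i=\psi_i(e_i')\;\bar w_0\;w_{J_i}(h_i)k(e_i)\;e_i''r_i .$$
Comparison with \eqref{angles} gives the first statement.

Choose a local section $g^0$ of the $H_\bJ$-torsor, so that $A_i=g_i^0t_ib_iU$ with $t_i\in H_{J_i}$. The fiber of $\A\to\A_{J_i}$ is $M_{J_i}/U_{J_i}$, with invariant form $\dlog t_i\wedge\vol(b_i)$. By \eqref{omega}, \eqref{factor} and Lemmas~\ref{lusztig} and~\ref{lang},
$$\vol_G\wedge\,\Omega=\frac{\vol_{\A_\bJ}}{\det(1-d\theta)\prod_iw_{J_i}(h_i)^\rho}\wedge\dlog t\wedge\dlog\tau .$$
The denominator does not depend on $t$: by \eqref{action}, $t$ conjugates $\theta$ and multiplies $w_{J_i}(h_i)^\rho$ by $t_{i-1}^\rho t_i^{-\rho}$. So $\Omega$ is invariant under all rescalings of $\zeta$ and $\tau$, which is the second statement.
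\end{proof}

\section{Equivalence classes of higher laminations}

\subsection{The fibers of the tropical map}

Let $\widetilde\cL$ be the set of all extensions to $\widetilde F$ of points of $\cL$. The map $\widetilde\cL\to\cL$ is surjective with finite fibers. The divisible group $H^n$ acts trivially on these finite fibers, so the lineality action extends to $\widetilde\cL$. Let $\widehat\cL$ be the set of restrictions to $\widehat E$ of points of $\widetilde\cL$.

A valuation on a field of rational functions $K(\tau)$ is \emph{Gaussian} over $K$ if $\nu(\sum c_a\tau^a)=\max_a\nu(c_a\tau^a)$ whenever $c_a\in K$. Proposition~\ref{coordinates} and Lemma~\ref{split} of the appendix give the following description of the laminations over a given point.

\begin{prop}\label{fibers}
Every point of $\widetilde\cL$ is Gaussian in $(\zeta,\tau)$ over $\widetilde E$. It stays in $\widetilde\cL$ if its values on $\zeta$ and $\tau$ are changed arbitrarily. In particular:
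\begin{enumerate}
\item Each $\nu\in\widehat\cL$ has a unique extension $\nu^0\in\widetilde\cL$ with all $\nu^0(\tau_{i,r})=0$.
\item The points of $\widehat\cL$ with a given restriction to $\widetilde E$ form a free orbit of $\fh_\bJ$.
\end{enumerate}
\end{prop}

We write $S(\nu)\in\cL$ for the restriction of $\nu^0$ to $F$. It represents $\nu|_E$.

\subsection{Cycles}

\begin{definition}
For $i\in\Z/n$ and $j\in J_i$, put $\sigma(i,j)=(i-1,j')$, where $\alpha_{j'}=w_0w_{J_i}\alpha_j$. This is a partially defined injection of $\Z/n\times I$ into itself. A \emph{cycle} of $\bJ$ is a periodic orbit of $\sigma$.
\end{definition}

\begin{example}
If some $J_i$ is empty, there is no cycle. For $m$-planes in $\C^k$ we have $J_i=I\setminus\{m\}$ and $j'\equiv j-m \pmod k$, so there is a cycle if and only if $\gcd(m,k)>1$. For vectors and covectors in $\C^k$, we have $j'=j-1$ at a vector and $j'=j+1$ at a covector. Here there is a cycle if and only if vectors and covectors are equal in number, and their numbers in each cyclic interval differ by at most $k-2$.
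\end{example}

To a cycle $c$ we attach a vector and a \emph{monodromy},
$$\kappa_c=\sum_{(i,j)\in c}(\alpha_j^\vee)_i\in\fh_\bJ,\qquad m_c=\prod_{(i,j)\in c}\alpha_j(h_i),$$
where $(\alpha_j^\vee)_i$ lies in the $i$th summand. By \eqref{action}, $m_c$ is $H^n$-invariant, so it lies in $\widetilde E$. We call $\nu\in\widehat\cL$ \emph{balanced} if $\nu(h_i)\perp J_i$ for all $i$.

\begin{lemma}\label{balance}
The orbit $\nu+\fh_\bJ$ contains a balanced point if and only if $\nu(m_c)=0$ for all cycles $c$. Its balanced points then form a coset of the span of the $\kappa_c$. If $\nu$ is rational-valued, this coset contains a rational-valued point.
\end{lemma}

\begin{proof}
For $\mu\in\fh_\bJ$, let $(\Theta\mu)_i$ be the orthogonal projection of $w_i^{-1}\mu_{i-1}$ to $\fh_{J_i}$. By \eqref{action}, adding $\mu$ to $\nu$ changes the projection of $(\nu(h_i))_i$ to $\fh_\bJ$ by $(1-\Theta)\mu$. The operator $\Theta$ is rational and has norm at most $1$. So the image of $1-\Theta$ is the orthogonal complement of its kernel.

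If $\Theta\mu=\mu$, the projections lose no length, so $\mu_{i-1}=w_i\mu_i$ for all $i$. In the basis of simple coroots, this says that the support of $\mu$ is a union of cycles, with constant coefficients along each. Thus the kernel is spanned by the $\kappa_c$. The roots in a cycle have equal length, so the inner product of $\kappa_c$ with $(\nu(h_i))_i$ is a positive multiple of $\nu(m_c)$.
\end{proof}

\begin{lemma}\label{acyclic}
If $\bJ$ has no cycle, then $\theta$ is nilpotent, $\widetilde E=E$ and $\widetilde F=F$.
\end{lemma}

\begin{proof}
The map $\theta$ sends the simple root subgroup indexed by $\sigma(i,j)$ to the one indexed by $(i,j)$, and kills the other simple root subgroups. So some power $\theta^m$ is trivial. By \eqref{projection}, the composite $\pr_{P_i}\circ\cdots\circ\pr_{P_{i-m+1}}$ takes the value $C_i$ on a dense open subset of $G/B$. Thus $(P_i)$ determines $(C_i)$, and $Z\to V$ is birational.
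\end{proof}

\section{Distinguished representatives}

\subsection{Heuristics}

This subsection is motivation only. In a distinguished lamination, one reaches $p_i$ from $p_{i-1}$ by moving straight toward the $i$th partial flag, viewed at infinity. The polygon is thus a closed orbit of the kind studied in \cite{KLM}. Each step forgets part of the starting point. If there is no cycle, everything is eventually forgotten, and we expect one closed orbit. A cycle leaves a smaller building on which a monodromy acts, and we expect either no closed orbits or many.

\begin{example}
Take $G=\SL_3$ and a vector, a covector, a vector and a covector, in this order. This tuple is free and has a cycle. The invariant ring is the polynomial ring in the pairings $Q_i$ of the neighbors $i-1$ and $i$. These are frozen variables on $\Conf_4\A$, so $Y(\Q^t)=\Q^4$.

A lamination with sides $(s_1\omega_1,s_2\omega_2,s_3\omega_1,s_4\omega_2)$ has $x(Q_i)=2s_i/3$. By Theorem~\ref{GS}(2), it satisfies $s_1+s_3=s_2+s_4$. So the lineality spaces on which $y(Q_1Q_3/Q_2Q_4)\ne0$ contain no point with a distinguished representative. On the other hand, four integer laminations have all $s_i=3$, and they represent the same point.
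\end{example}

\subsection{Statement of main theorem and key lemma}

\begin{theorem}\label{main}
Let $G$ be simply connected and semisimple, and let $\bJ$ be free. The following are equivalent:
\begin{enumerate}
\item $\bJ$ has no cycle.
\item No point of $Y(\Q^t)$ has two distinguished representatives.
\item Every lineality space in $Y(\Q^t)$ contains a point with a distinguished representative.
\end{enumerate}
Suppose that these hold. Then each $y\in Y(\R^t)$ has a unique balanced extension $\nu\in\widehat\cL$, and $y$ has a distinguished representative if and only if
\begin{equation}\label{cone}
\nu(h_i)\text{ is dominant and }u_i\text{ is integral for }\nu,\qquad i=1,\dots,n.
\end{equation}
The representative is unique, and it is rational if $y$ is. It is the configuration $(g_1o,\dots,g_no)$, with sides $\nu(h_i)$.
\end{theorem}

\begin{rmk}
Condition \eqref{cone} is a finite list of inequalities on $y$ itself. Take the functions $\alpha_j(h_i)^{-1}$ for $j\notin J_i$, and the root coordinates of the $u_i$. By Lemma~\ref{balance}, a positive power of each becomes $H_\bJ$-invariant after multiplication by a Laurent monomial in the $\alpha_j(h_i)$ with $j\in J_i$. This gives finitely many functions $\vartheta\in E$, and \eqref{cone} says that $y(\vartheta)\le0$ for all of them.

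Freeness cannot simply be omitted from the theorem. If all $J_i=I$, then there are cycles, but the only distinguished lamination is zero.
\end{rmk}

The key point is that being distinguished forces the fiber coordinates to vanish tropically.

\begin{lemma}\label{key}\
\begin{enumerate}
\item Let $x\in\cL$ be distinguished. Then every extension of $x$ to $\widetilde F$ has the form $\nu^0$, with $\nu\in\widehat\cL$ balanced.
\item Let $\nu\in\widehat\cL$ be balanced. Then $S(\nu)$ has sides $\nu(h_i)$, and it is distinguished if and only if all $r_i$ are integral for $\nu^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tilde\nu$ be an extension of $x$. We first show that the two outer factors of $\varphi_i$ in \eqref{factor} are integral separately.

Grade $\C[U]$ by height, and let $f$ be homogeneous of height $m>0$. Multiplying all the $\tau_{i,r}$ by a constant $z$, for a fixed $i$, conjugates $e_i$ by $\rho^\vee(z)^{-1}$. So $f(e_i'')$ and $f(\psi_i(e_i'))$ are Laurent polynomials in $\tau_i$, homogeneous of degree $-m$. In contrast, $r_i\,\psi_{i+1}(e'_{i+1})$ is polynomial in $\tau_i$. Now $f(\beta\beta')-f(\beta)$ is a sum of products $f'(\beta)f''(\beta')$ with $f'$ homogeneous of height less than $m$. Hence $f(e_i'')$ is exactly the part of $f(\varphi_i)$ of degree $-m$ in $\tau_i$. Since $\tilde\nu$ is Gaussian in $\tau$ over $\widehat E$,
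$$\tilde\nu\big(f(e_i'')\big)\le\tilde\nu\big(f(\varphi_i)\big)\le0 .$$
So $e_i''$ is integral. The same argument, applied to the right-hand factor of $\varphi_{i-1}$, shows that $\psi_i(e_i')$ is integral. Equivalently, $h_ie_i'h_i^{-1}$ is integral.

Now consider the identity
$$h_ie_i=(h_ie_i'h_i^{-1})\,\bar w_{J_i}\,\eta_i\,e_i''$$
in $L_{J_i}$. Because $\lambda_i(x)\perp J_i$, conjugation by $\eta_i$ preserves the integral points of $L_{J_i}$. So $(\eta_i^{-1}h_i)\,e_i$ is an integral point of $HU^-$, and both of its factors are integral.

The first factor gives $\tilde\nu(h_i)=\lambda_i(x)$, so the restriction of $\tilde\nu$ to $\widehat E$ is balanced. Then \eqref{factor} gives $\tilde\nu(k(e_i))=0$. For the second factor, $\sum_r\tau_{i,r}$ is a regular function of $e_i$, namely the sum of its simple root coordinates. The Gaussian property therefore gives $\tilde\nu(\tau_{i,r})\le0$ for all $r$. Finally, Lemma~\ref{lusztig} gives
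$$0=\tilde\nu(k(e_i))=\sum_r\tilde\nu(\tau_{i,r})\,\alpha^\vee_{(r)},$$
where the coroots are positive. So every $\tilde\nu(\tau_{i,r})$ is zero.

(2) The valuation $\nu^0$ is trivial on $\C(\tau)$, so $e_i$, $e_i'$, $e_i''$ and $k(e_i)$ are integral. Since $\nu$ is balanced, $\psi_i$ preserves integrality and $w_{J_i}$ fixes $\nu(h_i)$. The claim now follows from \eqref{factor} and Theorem~\ref{GS}(1).
\end{proof}

\subsection{Construction and proof}

We write $\rho^\vee$ also for $(\rho^\vee,\dots,\rho^\vee)\in\fh^n$.

\begin{prop}\label{deep}
If $\nu$ is balanced, then $\nu+R\rho^\vee$ is balanced, and $S(\nu+R\rho^\vee)$ is distinguished for all large $R$. If $c$ is a cycle, one bound on $R$ works for all the points $\nu+\epsilon\kappa_c$ with $0\le\epsilon\le1$.
\end{prop}

\begin{proof}
Let the one-parameter subgroup $2\rho^\vee$ act on $\widehat E(\tau)$, fixing $\tau$. By \eqref{action}, it multiplies $h_i$ by the cocharacter $2\rho^\vee-2w_i^{-1}\rho^\vee$. This pairs to zero with the roots of $L_{J_i}$, and positively with the roots of $N_{J_i}$. So balance is preserved. Moreover $\theta$ is invariant, and hence so is each $b_i$.

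It follows that the root coordinates of $q_i$ have negative weight. So do those of $u_i$, by \eqref{action}. As $R\to\infty$, their valuations tend to $-\infty$, while the valuations of the coordinates of $b_i$ stay fixed. Thus $r_i=b_i^{-1}q_iu_ib_i$ becomes integral, and Lemma~\ref{key}(2) applies. The bound on $R$ depends on the valuations of finitely many functions, and these are continuous in $\epsilon$.
\end{proof}

Let $\mathcal M\subset E$ be the set of coefficients of the minimal polynomials over $E$ of all the $m_c^{\pm1}$. These functions are $H^n$-invariant. We say that $y$, or its lineality space, has \emph{bounded monodromy} if $y(f)\le0$ for all $f\in\mathcal M$.

The fibers of $\A^n\to\A_\bJ$ are irreducible, so $E$ is algebraically closed in $F$. Our polynomials are therefore also minimal over $F$. Consequently, for any $x\in\cL$, the point $\pi^t(x)$ has bounded monodromy if and only if $\tilde\nu(m_c)=0$ for every cycle $c$ and every extension $\tilde\nu$ of $x$ to $\widetilde F$.

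\begin{prop}\label{bounded}
A real or rational lineality space contains a point with a distinguished representative if and only if it has bounded monodromy. If it does, and $\bJ$ has a cycle, then it contains a point with infinitely many distinguished representatives.
\end{prop}

\begin{proof}
Necessity follows from Lemma~\ref{key}(1), since a balanced $\nu$ has $\nu(m_c)=0$. Conversely, if $y$ has bounded monodromy, then it has a balanced extension $\nu$ by Lemma~\ref{balance}. For large $R$, the point $y+R\rho^\vee$ has the distinguished representative $S(\nu+R\rho^\vee)$.

If $c$ is a cycle, it also has the distinguished representatives $S(\nu+\epsilon\kappa_c+R\rho^\vee)$ for $0\le\epsilon\le1$. The valuations $\nu+\epsilon\kappa_c$ are distinct, and $\widetilde\cL\to\cL$ has finite fibers. So there are infinitely many. If $y$ is rational, we may take $\nu$, $R$ and $\epsilon$ to be rational.
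\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that there is no cycle. Then (3) holds by Proposition~\ref{bounded}. By Proposition~\ref{fibers} and Lemmas~\ref{balance} and~\ref{acyclic}, each $y$ has a unique balanced extension $\nu$, which is rational-valued if $y$ is rational. By Lemma~\ref{key}(1), the only possible distinguished representative of $y$ is $S(\nu)$. This proves (2).

Since $\theta$ is nilpotent and preserves integrality, the finite product
$$b=\cdots\theta^2(e)\,\theta(e)\,e$$
is integral for $\nu^0$. If $\nu(h_i)$ is dominant, then $q_i$ is integral as well, because it is the conjugate by $h_i^{-1}$ of an integral point of $N_{J_i}$. In that case $r_i$ is integral if and only if $u_i$ is. The sides of a point of $\cL^+$ are always dominant. So Lemma~\ref{key}(2) shows that $S(\nu)$ is distinguished exactly when \eqref{cone} holds. Finally, $g_i^{-1}a_i=b_i\psi_{i+1}(e'_{i+1})$ is integral, so $a_io=g_io$.

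Now suppose that there is a cycle. The trivial valuation has bounded monodromy, so (2) fails by Proposition~\ref{bounded}. That proposition also reduces the failure of (3) to Proposition~\ref{unbounded} below.
\end{proof}

\section{Duality}

By Theorem~\ref{GS}(2), the integer distinguished laminations count invariants of partial flags for the Langlands dual group. We use this count to show that a cycle always produces unbounded monodromy.

\begin{lemma}\label{dualfree}
A tuple $\bJ$ is free for $G$ if and only if it is free for the simply connected cover of $G^\vee$.
\end{lemma}

\begin{proof}
Embed $\A_J$ in $\bigoplus_{j\notin J}V_{\omega_j}$ as the orbit of the sum of the highest weight vectors. Its closure has the factorial coordinate ring $\C[G]^{M_JN_J}$. Popov's criterion \cite{Po} says that a semisimple group acting on a factorial affine variety has closed generic orbits if the generic stabilizer is reductive. Together with the Hilbert--Mumford criterion, this shows that $\bJ$ fails to be free exactly when a generic point of $\A_\bJ$ has a limit under some nontrivial one-parameter subgroup.

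Write this subgroup as $g\chi g^{-1}$ with $\chi$ dominant. Choose generic full flags over the given point, and let $v_i$ be their positions relative to $gB$. The limit exists if and only if
\begin{equation}\label{HM}
\langle v_i\omega_j,\chi\rangle\ge0\qquad\text{for all }i\text{ and all }j\notin J_i .
\end{equation}
These inequalities persist when $v_i$ decreases in the Bruhat order. By Kleiman transversality, $\bJ$ therefore fails to be free if and only if \eqref{HM} has a solution, with $\chi\neq0$ dominant, for which the classes of the Schubert varieties $\overline{Bv_i^{-1}B}/B$ have nonzero product.

The inner product identifies the dominant chambers of $G$ and $G^\vee$. It also identifies their roots and fundamental weights up to positive scalars. The ring $H^*(G/B,\R)$ is the coinvariant algebra of $W$, and up to positive scalars the Schubert classes are the divided differences of the product of the positive roots \cite{BGG}. So the condition is the same for both groups.
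\end{proof}

\begin{prop}\label{unbounded}
If $\bJ$ has a cycle $c$, then some point of $Y(\Q^t)$ does not have bounded monodromy.
\end{prop}

\begin{proof}
Let $D=\trdeg E=\dim\A_\bJ-\dim G$. By Lemma~\ref{dualfree}, the corresponding invariant ring for the dual group is a finitely generated graded ring of dimension at most $D$. By Theorem~\ref{GS}(2), the number of integer distinguished laminations with sides of length at most $R$ is $O(R^D)$. The distinguished laminations thus form a finite union of rational polyhedral cones of dimension at most $D$. In particular, the values of any real distinguished lamination span a $\Q$-vector space of dimension at most $D$. The same holds for its extensions to the finite extension $\widetilde F$.

Suppose that all rational points have bounded monodromy. Then so do all real points, because $x(f)$ is continuous in $x\in\cL$. Take $x\in\cL$ whose coordinates are linearly independent over $\Q$, and extend it to $\widetilde F$. The tuple $(\zeta,\tau)$ has $\trdeg F-D$ entries. So by Proposition~\ref{fibers}, there are weight vectors $f_1,\dots,f_D\in\widetilde E$ whose values are linearly independent over $\Q$. By Lemma~\ref{balance}, there is a balanced $\nu$ with the same restriction to $\widetilde E$.

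Choose $R$ large and $\epsilon\in[0,1]$, linearly independent over $\Q$ modulo the span of the values of $\nu$. Put $\nu'=\nu+\epsilon\kappa_c+R\rho^\vee$. Some entry $\zeta_l$ has weight pairing nontrivially with $\kappa_c$, while the weights of the $f_r$ pair trivially with it. So $\nu'(f_1),\dots,\nu'(f_D),\nu'(\zeta_l)$ are linearly independent over $\Q$. But $S(\nu')$ is distinguished by Proposition~\ref{deep}, which is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The Grassmannian and its cone}

Let $G=\SL_k$ and $n>k$, and let every $J_i$ be $\{2,\dots,k-1\}$. Then $Y$ is the space of configurations of vectors $v_1,\dots,v_n\in\C^k$, and $\bJ$ is free and has no cycle. Fix $y\in Y(\R^t)$, with balanced extension $\nu$, and write $\nu(h_i)=s_i\omega_1$. For $0\le j\le k$, let $\Delta_{i,j}$ be the value of $y$ on the Pl\"ucker coordinate with indices $\{i,\dots,i+k\}\setminus\{i+j\}$.

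The flag $C_i$ is spanned successively by $v_i,v_{i-1},\dots$. Represent a point of $\widehat Z$ by matrices $g_i'\in\SL_k$ with columns $c_{i,j}v_{i-j+1}$, where $c_{i,1}=1$. The permutation $w_i$ sends $1$ to $k$ and every other $j$ to $j-1$. Hence
$$(g'_{i-1})^{-1}g'_i=u'_{i-1}\gamma_i,$$
where $u'_{i-1}\in U$ differs from the identity only in its last column. This column is proportional to the coordinate vector of $v_i$ in the basis $g'_{i-1}$.

For $j\ge2$, the $j$th entry of $h_i$ is $\pm c_{i,j}/c_{i-1,j-1}$, and its valuation is $-s_i/k$. So the condition $\det g'_{i+k-1}=1$ gives
\begin{equation}\label{frozen}
\Delta_{i,k}=\frac1k\sum_{j=1}^{k-1}j\,s_{i+j}.
\end{equation}
This is the invertible system by which the side lengths are defined in \cite[Section 6.2]{FL}.

\begin{cor}\label{grass}
The point $y$ has a distinguished representative if and only if
$$\Delta_{i,1}\le\Delta_{i,0}+\frac{s_{i+1}}k\qquad\text{for all }i.$$
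\end{cor}

\begin{proof}
Write $g_i=g_i'\beta_i$, so that $\beta_i=[\beta_i]u_i$ and $\beta_{i-1}=u'_{i-1}\psi_i(\beta_i)$. Then $\beta_i$ has the first row of $u_i$ and the last column of $u_i'$. Also, its $(p+1,q+1)$ entry has the same valuation as the $(p,q)$ entry of $\beta_{i-1}$. So all the $u_i$ are integral if and only if all the $u_i'$ are.

By Cramer's rule, the entries above the diagonal in the last column of $u'_{i+k-1}$ have valuations
$$\delta_{i,j}=\Delta_{i,j}-\Delta_{i,0}-\frac{s_{i+1}+\cdots+s_{i+j}}k,\qquad1\le j<k .$$
By \eqref{frozen}, the same formula with $j=k$ gives $\delta_{i,k}=-s_{i+k}$. Thus \eqref{cone} says that $\delta_{i,j}\le0$ for all $i$ and all $1\le j\le k$.

For $1\le j<k$, consider the three-term Pl\"ucker relation in $\{i,\dots,i+k+1\}$ whose four moving indices are $i$, $i+1$, $i+j+1$, $i+k+1$. (If $n=k+1$, one of its terms vanishes.) By positivity it gives
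$$\Delta_{i,j+1}+\Delta_{i+1,0}\le\Delta_{i,1}+\Delta_{i+1,j},$$
that is, $\delta_{i,j+1}\le\delta_{i,1}+\delta_{i+1,j}$. So the inequalities $\delta_{i,1}\le0$ imply the others.
\end{proof}

\begin{rmk}
In our notation, the inequalities at the end of \cite[Section 6.2]{FL} are $\Delta_{i,k-1}\le\Delta_{i,k}+\frac{k-1}ks_{i+k}$, or equivalently $\delta_{i,k-1}\le0$. They are necessary, but they are not always sufficient. Take $k=3$, $n=4$ and $s=(1,1,1,3)$. Then
$$(\Delta_{i,3})_i=(1,\tfrac73,\tfrac53,1),\qquad(\delta_{i,2})_i=(-2,-2,0,0),\qquad\delta_{4,1}=1 .$$
One can also see from Theorem~\ref{GS}(2) that no lamination has these sides. An $\SL_3$-invariant of four vectors is a polynomial in determinants, so its degree in one vector is at most a third of its total degree.
\end{rmk}

\appendix
\section{Valuations and volume forms}

The first lemma is a form of the principle, credited in the introduction, that a volume form determines its tropical points. Fields are finitely generated over $\C$ unless they are constructed otherwise.

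\begin{lemma}\label{jacobian}
Let $z=(z_1,\dots,z_D)$ be a transcendence basis of $K$ which is monomial for $\nu$. For any $f\in(K^\times)^D$ we have $\nu(\dlog f/\dlog z)\le0$, with equality if and only if $f$ is a monomial transcendence basis for $\nu$.
\end{lemma}

\begin{proof}
Let $\Bbbk$ be the algebraic closure of $\C(c_1,\dots,c_D)$. The field $\Bbbk((t^\R))$ of Hahn series is algebraically closed. So $z_r\mapsto c_rt^{-\nu(z_r)}$ extends to an embedding of $K$ under which $\nu$ is minus the order in $t$.

The derivation $c_r\partial/\partial c_r$, acting on coefficients, restricts to $z_r\partial/\partial z_r$. Hence the Jacobian $\dlog f/\dlog z$ has no negative powers of $t$. Its constant term is $\dlog\bar f/\dlog c$, where $\bar f$ is the tuple of leading coefficients. If this term is nonzero, the entries of $\bar f$ are algebraically independent, so $f$ is monomial. The converse follows by exchanging $f$ and $z$.
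\end{proof}

\begin{lemma}\label{split}
Keep the assumptions of Lemma~\ref{jacobian}. Suppose that $K=K_0(\tau)$ is purely transcendental over $K_0$, and that $\dlog z=\omega\wedge\dlog\tau$ for a top form $\omega$ on $K_0$. Then $\nu$ is Gaussian in $\tau$ over $K_0$, and $z$ is monomial for every Gaussian extension $\nu'$ of $\nu|_{K_0}$.
\end{lemma}

\begin{proof}
A valuation has a monomial basis exactly when Abhyankar's inequality over $\C$ is an equality. Applying that inequality to $K/K_0$ and $K_0/\C$, we see that $\nu|_{K_0}$ has a monomial basis $f$. Write $\omega=g\dlog f$ with $g\in K_0$, so that $\dlog z=g\dlog(f,\tau)$.

Lemma~\ref{jacobian} for $\nu$ gives $\nu(g)\ge0$. The basis $(f,\tau)$ is monomial for $\nu'$, so the same lemma for $\nu'$ gives $\nu(g)=\nu'(g)\le0$. Equality therefore holds in both cases. Thus $z$ is monomial for $\nu'$, and $(f,\tau)$ is monomial for $\nu$.

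Finally, embed $K$ in Hahn series as above, using $(f,\tau)$. The elements of $K_0$ have coefficients algebraic over $\C(\bar f)$, and the entries of $\bar\tau$ are algebraically independent over this field. So $\nu$ is Gaussian over $K_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lusztig}]
We show by induction, for a reduced word of any $w$, that $e\in U\bar w\,k(e)\,U$ with $k(e)$ of the stated form, and that the volume form of the cell $BwB/B$ pulls back to $k(e)^{-\rho}\dlog\tau$. Write $w=s_jw'$ and $e=\sy_j(\tau_1)e_*$. The identity
$$\sy_j(\tau_1)=\sx_j(\tau_1^{-1})\,\bar s_j\,\alpha_j^\vee(\tau_1)\,\sx_j(\tau_1^{-1})$$
gives $k(e)=(w'^{-1}\alpha_j^\vee)(\tau_1)\,k(e_*)$, and the coroot $w'^{-1}\alpha_j^\vee$ is positive.

The map $(z,C)\mapsto\sx_j(z)\bar s_jC$ identifies $\C\times Bw'B/B$ with $BwB/B$. The volume form of $Bw'B/B$ is $U$-invariant and has weight $\rho-w'\rho$. So the new variable contributes the factor
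$$\tau_1^{\langle\rho-w'\rho,\,\alpha_j^\vee\rangle}\,d(\tau_1^{-1})=-\tau_1^{-\langle\rho,\,w'^{-1}\alpha_j^\vee\rangle}\dlog\tau_1,$$
which completes the induction.

For $w=w_0$, compare the two charts $U^-H$ and $U\bar w_0H$ of $\A$. In each, the invariant form has the factor $t^{2\rho}$, and their torus coordinates differ by $k(e)$. So $\vol_{U^-}$ is $k(e)^{2\rho}$ times the volume form of $Bw_0B/B$, and the lemma follows.
\end{proof}

\begin{thebibliography}{STWZ}

\bibitem[BD]{BD} A. Belavin and V. Drinfeld, \emph{Solutions of the classical Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. 16 (1982).

\bibitem[BGG]{BGG} I. Bernstein, I. Gelfand and S. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys 28 (1973).

\bibitem[EL1]{EL1} N. Early and T. Lam, \emph{Noncrossing duality and the geometry of positive tropical linear spaces}, arXiv:2604.25212.

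\bibitem[EL2]{EL2} N. Early and T. Lam, \emph{Scaffolds for higher tropical Grassmannians: foundations}, arXiv:2604.25211.

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[FL]{FL} C. Fraser and I. Le, \emph{Tropicalization of positive Grassmannians}, arXiv:1710.05014. All references are to the arXiv version.

\bibitem[Fu]{Fu} Z. Fu, \emph{Cluster structures in mixed Grassmannians}, arXiv:2506.20038.

\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. 202 (2015); arXiv:1309.5922.

\bibitem[GHK]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).

\bibitem[KLM]{KLM} M. Kapovich, B. Leeb and J. Millson, \emph{Polygons in buildings and their refined side lengths}, Geom. Funct. Anal. 19 (2009).

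\bibitem[Le]{Le} I. Le, \emph{Higher laminations and affine buildings}, Geom. Topol. 20 (2016).

\bibitem[Lu1]{Lu1} G. Lusztig, \emph{Total positivity in reductive groups}, in Lie Theory and Geometry, Progr. Math. 123 (1994).

\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Parabolic character sheaves I}, Moscow Math. J. 4 (2004).

\bibitem[Po]{Po} V. Popov, \emph{Stability criteria for the action of a semisimple group on a factorial manifold}, Math. USSR-Izv. 4 (1970).

\bibitem[RW]{RW} K. Rietsch and L. Williams, \emph{Newton--Okounkov bodies, cluster duality, and mirror symmetry for Grassmannians}, Duke Math. J. 168 (2019).

\bibitem[ShW]{ShW} L. Shen and D. Weng, \emph{Cyclic sieving and cluster duality of Grassmannian}, SIGMA 16 (2020), 067.

\bibitem[STWZ]{STWZ} V. Shende, D. Treumann, H. Williams and E. Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019).

\bibitem[SS]{SS} D. Speyer and B. Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. 4 (2004).

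\bibitem[SW]{SW} D. Speyer and L. Williams, \emph{The tropical totally positive Grassmannian}, J. Algebraic Combin. 22 (2005).

\end{thebibliography}

\end{document}
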